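\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A sharp second law for charged AdS black holes whose pressure is changed by scalar field scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests of the second law in extended phase space usually vary the pressure by hand and assume that the energy flux of a scalar field changes either the internal energy or the enthalpy. Here the pressure is the vacuum energy of a scalar field with two AdS vacua, and the spherically symmetric problem is treated with full backreaction. The flux law is then $dE=dM-VdP=dU+PdV$, so neither assumption holds. We prove that a charged AdS black hole of entropy $S_1$ in one vacuum can be turned into a non-extremal one of entropy $S_2$ in the other if and only if $S_2>\Sigma(S_1)$, where $\Sigma$ depends only on the potential. Below a critical entropy fixed by the barrier height, $\Sigma(S)=S$. Above it, $\Sigma(S)>S$, so the area theorem is not optimal. We give two-sided bounds on $\Sigma$ that coincide for thin walls. We also give a necessary and sufficient condition on the potential under which large black holes cannot change their vacuum at all.
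\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The laws of black hole mechanics of Bardeen, Carter and Hawking \cite{BCH} contain no pressure. One appears when a negative cosmological constant is read as $P=-\Lambda/8\pi$ \cite{Teitelboim,KRT,KM}. For a Reissner--Nordstr\"om--AdS (RN-AdS) black hole the first law is then
\begin{equation}
dM=TdS+\Phi dQ+VdP,
\end{equation}
and the mass is an enthalpy, related to the internal energy $U$ by $M=U+PV$.

The second law and the stability of the horizon in this extended phase space have been tested with infalling particles and fields. Gwak identified the absorbed energy with $dU$ and found that the entropy can decrease \cite{Gwak1,Gwak2}. Hu, Ong and Page identified it with $dM$, which restores the second law at fixed pressure \cite{HOP}. They noted that a large enough increase of the pressure would need a further increase of $M$, and left this case open. Mu, Liang and Guo compared the two assumptions, $dE=dU$ (A) and $dE=dM$ (B), for a charged scalar field \cite{MLG}. They concluded that the second law fails under A and holds under B, and that the horizon survives under both. Their result under B is
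\begin{equation}
TdS=r_+^2(\omega-q\Phi)^2dt+r_+^3l^{-3}dl. \label{MLGdS}
\end{equation}
It is of first order, and no field equation fixes the change $dl$ of the AdS radius. For $dl<0$ the right side has no definite sign.

More is known at fixed $\Lambda$. Hawking's area theorem gives $S_2\geq S_1$ \cite{Hawking}, and overcharging has been excluded at second order \cite{SW,WJ}. Kehle and Unger built fully nonlinear transitions between black holes by prescribing data on the event horizon \cite{KU}. Their method has been developed further, mainly for the third law \cite{Marin,Schneider,MRS,Tapia}.

To change $P$ one needs matter that carries vacuum energy. Teitelboim used membranes \cite{Teitelboim}. Gregory, Kastor and Traschen used a slowly rolling scalar and verified the extended first law perturbatively in de Sitter space \cite{GKT}. Vacuum tunnelling is considered in Ref.~\cite{Bulk}. In the recent model of Ref.~\cite{HT} the coupling remains a conserved charge. These works do not determine which changes of $(M,Q,P)$ are classically possible.

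In this paper we determine them in spherical symmetry, at any amplitude, when a neutral scalar with a double-well potential accompanies the charged scalar. There are three main results.
\begin{enumerate}
\item A transition to a non-extremal black hole in the other vacuum exists if and only if $S_2>\Sigma(S_1)$. The function $\Sigma$ does not depend on the initial or final charge (Theorem \ref{T1}).
\item Let $W_b$ be the value of the potential at the top of the barrier. Then $\Sigma(S)=S$ for $8SW_b<1$ and $\Sigma(S)>S$ for $8SW_b>1$. Explicit bounds determine $\Sigma$ exactly in the thin-wall limit (Theorem \ref{T2}).
\item One first-order differential equation decides whether all sufficiently large black holes are unable to change their vacuum (Theorem \ref{T3}).
\end{enumerate}

Several ingredients are borrowed. The use of horizon data, with a sign condition on the ingoing expansion, follows Ref.~\cite{KU}. Changing $Q$ at almost fixed area is the reversible transformation of Christodoulou and Ruffini \cite{CR}. The critical entropy corresponds to the area bound $4\pi/\Lambda$ of Hayward, Shiromizu and Nakao \cite{HSN}, evaluated at the top of the barrier. That positive vacuum energy can force antitrapped surfaces goes back to Farhi and Guth \cite{FG}. Comparison with a superpotential comes from positive energy theorems \cite{Boucher,Townsend} and is used in work on the AdS Penrose inequality \cite{EN}; see also Ref.~\cite{Folkestad}. Those works bound the asymptotic mass, whereas we bound the growth of the horizon. To our knowledge the three results above are new.

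Section \ref{sec:M} sets up the model. Section \ref{sec:T} derives the first and second laws. Section \ref{sec:H} treats the stability of the horizon, and Section \ref{sec:C} discusses the results and their limits.

\section{Pressure and volume of AdS black holes with two vacua}
\label{sec:M}

In geometric units the action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{\mathcal R-F_{\mu\nu}F^{\mu\nu}}{16\pi}-|D\psi|^2-\mu^2|\psi|^2-\frac12(\nabla\chi)^2-W(\chi)\right],
\end{equation}
where $D=\nabla-iqA$, $q\neq0$ and $\mu^2\geq0$. The potential $W$ is a smooth double well. Its only critical points are two minima $\chi_1<\chi_2$ and a maximum $\chi_b$ between them. We write
\begin{equation}
W(\chi_i)=-P_i=-\frac{3}{8\pi l_i^2}<0,\qquad W(\chi_b)=W_b .
\end{equation}
Either pressure may be the larger one. We study transitions from $\chi_1$ to $\chi_2$; the reverse direction follows from $\chi\to-\chi$. If $W_b>0$, we denote by $\chi_e$ the zero of $W$ in $(\chi_b,\chi_2)$.

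With $\psi=0$ and $\chi=\chi_i$, the theory contains the RN-AdS black holes of pressure $P=P_i$,
\begin{gather}
ds^2=-fdt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\\
f(r;M,Q,P)=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{8\pi P}{3}r^2 .
\end{gather}
At the outer horizon $r=r_+$ the thermodynamic quantities are
\begin{equation}
S=\pi r^2,\quad \Phi=\frac Qr,\quad V=\frac{4\pi r^3}{3},\quad T=\frac{a}{4\pi r},\quad a\equiv1-\frac{Q^2}{r^2}+8\pi Pr^2 . \label{thermo}
\end{equation}
Below, $X_i$ is such a black hole in the vacuum $\chi_i$. It has mass $M_i$, charge $Q_i$, horizon radius $r_i$ and entropy $S_i$.

\section{Thermodynamics under scalar fields with backreaction}
\label{sec:T}

\subsection{The energy flux and the two assumptions}

Write a spherically symmetric metric as $ds^2=-\Omega^2du\,dv+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$. Let $Q$ be the charge enclosed by a sphere, and set
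\begin{equation}
h=-\frac{4r_ur_v}{\Omega^2},\qquad P=-W(\chi)-\mu^2|\psi|^2,\qquad K=\chi_v^2+2|D_v\psi|^2 .
\end{equation}
We use the definitions (\ref{thermo}) on every sphere, with this local pressure. On an outgoing null hypersurface $\mathcal H=\{u=0\}$, the Einstein and Maxwell equations give
\begin{equation}
\partial_v\frac{r_v}{\Omega^2}=-\frac{4\pi rK}{\Omega^2},\qquad
\partial_v(rr_u)=-\frac{\Omega^2a}{4},\qquad
Q_v=-8\pi qr^2\,\mathrm{Im}(\bar\psi D_v\psi). \label{EM}
\end{equation}
Suppose $r_u<0$ on $\mathcal H$, and normalize $v$ by $\Omega^2=-2r_u$ there. Put $y=rh=-4(rr_u)(r_v/\Omega^2)$ and let a dot denote $d/dv$. Then Eq.~(\ref{EM}) becomes
\begin{equation}
\dot r=\frac{y}{2r},\qquad \dot y=\frac{a}{2r}\,y-8\pi r^2K,\qquad \dot Q=-8\pi qr^2\,\mathrm{Im}(\bar\psi D_v\psi). \label{sys}
\end{equation}
The middle equation integrates to
\begin{equation}
y(v)=e^{\alpha(v)}\left[y(v_0)-\int_{v_0}^{v}8\pi r^2Ke^{-\alpha}\,dv\right],\qquad \alpha(v)=\int_{v_0}^v\frac{a}{2r}\,dv . \label{duhamel}
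\end{equation}

Define the running mass $M$ by $f(r;M,Q,P)=h$, that is, $y=r-2M+Q^2/r+2PV$. The energy flux of the scalars is
\begin{equation}
\dot E=4\pi r^2K+\Phi\dot Q .
\end{equation}
To compare with the literature, take a static horizon with $A_v=-\Phi$, constant $\chi$, and $\psi=e^{-i\omega v}/\sqrt{8\pi}$. Then $\dot E=\omega(\omega-q\Phi)r_+^2$ and $\dot Q=q(\omega-q\Phi)r_+^2$, which are the fluxes of Refs.~\cite{Gwak2,MLG}.

Differentiating the definition of $M$ and using Eq.~(\ref{sys}), we find
\begin{gather}
dE=dM-VdP=dU+PdV, \label{first}\\
TdS=dE-\Phi dQ+\tfrac12dy . \label{clausius}
\end{gather}
These identities are exact. They are a form of Hayward's unified first law \cite{Hayward}. Assumption A omits $PdV$, and assumption B omits $VdP$. Since $VdP=-r^3l^{-3}dl$, restoring the omitted term cancels the indefinite term in Eq.~(\ref{MLGdS}). Between equilibrium states, where $y=0$, Eq.~(\ref{clausius}) gives
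\begin{equation}
\int TdS=\int4\pi r^2K\,dv\geq0 .
\end{equation}

\subsection{The second law as a necessary and sufficient condition}

A \emph{process from $X_1$ to $X_2$} is a smooth spherically symmetric solution near an outgoing null hypersurface $\mathcal H$ with the following properties.
\begin{enumerate}
\item[(i)] On $\mathcal H$ we have $r_u<0$ and $h\geq0$.
\item[(ii)] For $v\leq v_1$ the data on $\mathcal H$ are those of an outgoing light cone of $X_1$. Thus $\chi=\chi_1$, $\psi=0$, $Q=Q_1$, $M=M_1$ and $r\geq r_1$.
\item[(iii)] At the future end of $\mathcal H$, $(r,h,Q,\chi,\psi)\to(r_2,0,Q_2,\chi_2,0)$.
\end{enumerate}
Here $\mathcal H$ plays the role of the event horizon. Condition (i) says that it contains no antitrapped or trapped spheres. As in Ref.~\cite{MLG}, the states are read off from horizon quantities. Physically, $X_1$ sits in a region of the first vacuum, and the wall that bounds this region falls in.

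\begin{lemma}\label{L1}
Let $(r,y,Q,\chi,\psi)$ be a smooth solution of Eq.~(\ref{sys}) with $r>0$ and $y\geq0$. Suppose that it satisfies (ii), and equals the horizon data of $X_2$ for $v\geq v_2$. Then it is induced by a process. The spacetime can be chosen to be exactly $X_1$ for $v\leq v_1$, or alternatively exactly $X_2$ for $v\geq v_2$.
\end{lemma}

\begin{proof}
Define $r_u$ on $\mathcal H$ by the linear equation $\partial_v(rr_u)=(a/2r)\,rr_u$, with a negative initial value, and put $\Omega^2=-2r_u$. Then $r_u<0$ throughout, and Eq.~(\ref{sys}) implies Eq.~(\ref{EM}). On the ingoing cone $v=v_1$ prescribe the data of $X_1$, for both signs of $u$. Alternatively, prescribe those of $X_2$ on $v=v_2$.

We now use the standard local existence theorem for the characteristic problem (see Refs.~\cite{KU,Luk}). The evolution equations are semilinear wave and transport equations in $(u,v)$. Iteration solves them in a rectangle around the corner, for both signs of $u$ and in both directions of $v$, and the constraints propagate. The size of the rectangle depends only on $C^1$ bounds for the data and on lower bounds for $r$ and $\Omega$. Transverse derivatives obey linear differential equations along $\mathcal H$, so they are bounded on compact intervals. Hence finitely many steps, on successively thinner strips, cover any compact part of $\mathcal H$. The last claim follows from uniqueness.
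\end{proof}

Where $y>0$ we can use $r$ as the parameter on $\mathcal H$. With a prime for $d/dr$, and in the gauge $A_v=0$,
\begin{equation}
y'=a-4\pi r\left(\chi'^2+2|\psi'|^2\right)y,\qquad Q'=-8\pi qr^2\,\mathrm{Im}(\bar\psi\psi'). \label{rsys}
\end{equation}
We will often use the following consequence of linearity in $y$.
\begin{quote}
$(*)$ If $a>0$ on an interval and $y\geq0$ at its left end, then $y>0$ on the rest of it, however fast the fields vary.
\end{quote}

Dropping $Q$ and $\psi$ gives the model equation
\begin{equation}
y_0'=1-8\pi r^2W(\chi)-4\pi r\chi'^2y_0,\qquad y_0(r_1)=0 . \label{model}
\end{equation}
A continuous, piecewise $C^1$ profile $\chi(r)$ on $[r_1,r_*]$ is \emph{admissible} if $\chi=\chi_1$ near $r_1$, $\chi=\chi_2$ near $r_*$, and $y_0>0$ on $(r_1,r_*]$. Define
\begin{equation}
R(r_1)=\inf\{r_*:\text{an admissible profile on $[r_1,r_*]$ exists}\},\qquad \Sigma(S_1)=\pi R(r_1)^2 ,
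\end{equation}
with $\inf\emptyset=\infty$. Mollifying a profile changes $y_0$ by a uniformly small amount and leaves it unchanged near $r_1$. Smooth profiles therefore give the same infimum. We also note a way to complete a profile.
\begin{quote}
$(**)$ Suppose a profile equals $\chi_1$ near $r_1$ and has $y_0>0$ on $(r_1,\tilde r]$, and that $W\leq0$ between $\chi(\tilde r)$ and $\chi_2$. Then $R\leq\tilde r$.
\end{quote}
Indeed, by $(*)$ the field can be moved to $\chi_2$ in an arbitrarily short interval after $\tilde r$.

\begin{theorem}\label{T1}
Let $X_1$ be extremal or non-extremal. Every process from $X_1$ to $X_2$ satisfies
\begin{equation}
S_2>\Sigma(S_1). \label{second}
\end{equation}
Conversely, if $X_2$ is non-extremal and (\ref{second}) holds, there is a process from $X_1$ to $X_2$ that ends at a finite advanced time. This holds for all $Q_1$, $Q_2$, $q\neq0$ and $\mu^2\geq0$.
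\end{theorem}

\begin{proof}
\emph{Necessity.} Suppose $y$ vanishes at some time. By Eq.~(\ref{duhamel}) and (i), $y=K=0$ from then on, so $r$ and $\chi$ stay constant. Since $\chi_1\neq\chi_2$, it follows that $y>0$ up to some time $v_2\leq\infty$, and that $r\uparrow r_2$ and $\chi\to\chi_2$ as $v\to v_2$. By (ii), we may extend the data backwards along the cone of $X_1$ to $r=r_1$, where $y=0$.

We have $a\leq1-8\pi r^2W$ and $y\geq0$. Comparing Eq.~(\ref{rsys}) with Eq.~(\ref{model}) for the same profile gives $y_0\geq y>0$ on $(r_1,r_2)$. Choose $\tilde r<r_2$ with $\chi(\tilde r)$ close to $\chi_2$. Then $(**)$ gives $R\leq\tilde r<r_2$.

\emph{Sufficiency.} Fix a smooth admissible profile with $r_*<r_2$, equal to $\chi_1$ on $[r_1,r_1+\eta_0]$. Extend it by $\chi_2$ beyond $r_*$. We discharge the black hole, cross the barrier, recharge it, and close the horizon with a short pulse.

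\emph{Step 1: discharging.} Let $0<\eta<\eta_0$ and $J=[r_1+\eta/2,r_1+\eta]$. Up to $J$, keep the data of $X_1$. The function $1-Q_1^2/r^2+8\pi P_1r^2$ is increasing and is nonnegative at $r_1$, so it is positive on $J$. Take
\begin{equation}
\psi=\delta\,b(r)e^{-ikr},\qquad\text{so that}\qquad Q'=8\pi qk\delta^2r^2b^2 ,
\end{equation}
where $b$ is a real bump function supported in $J$. First choose $\delta>0$ so small that $a>0$ on $J$ whenever $|Q|\leq|Q_1|$. Then choose $k$ so that $Q$ passes monotonically from $Q_1$ to $0$. By $(*)$, $y$ stays positive. As before, $y\leq y_0$.

\emph{Step 2: crossing.} On $[r_1+\eta,r_*]$ put $\psi=0$. Now $y$ and $y_0$ solve the same linear equation, and $y_0-y$ is nonnegative and nonincreasing. Hence $y\geq y_0-y_0(r_1+\eta)$. The function $y_0$ has a positive minimum on $[r_1+\eta_0,r_*]$, while $y_0(r_1+\eta)\to0$ as $\eta\to0$. So $y>0$ on that interval for small $\eta$. On $[r_1+\eta,r_1+\eta_0]$ positivity follows from $(*)$.

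\emph{Step 3: recharging.} Beyond $r_*$ we have $a>0$ while $Q=0$. Since $X_2$ is non-extremal, $1-Q_2^2/r^2+8\pi P_2r^2>0$ near $r_2$. As in Step 1, we change $Q$ from $0$ to $Q_2$ on an interval close to $r_2$, ending at some $r_a<r_2$. Continuing with $\psi=0$ gives a solution $y=Y(r)>0$ on $[r_a,r_2]$. The relation $dv=2r\,dr/y$ converts the data so far into a smooth solution of Eq.~(\ref{sys}).

\emph{Step 4: closing the horizon.} Let $b(t)$ be a real bump function supported in $[0,1]$ with $\int(db/dt)^2dt=1$. Take $\chi=\chi_2$ and $\psi=s\sqrt\lambda\,b(t)$, where $t=(v-v_2+\lambda)/\lambda$. Since $\psi$ is real, $Q=Q_2$. Solve Eq.~(\ref{sys}) backwards from $(r,y)=(r_2,0)$ at $t=1$:
\begin{equation}
\frac{dr}{dt}=\frac{\lambda y}{2r},\qquad \frac{dy}{dt}=\frac{\lambda ay}{2r}-16\pi r^2s^2\left(\frac{db}{dt}\right)^2 .
\end{equation}
Here $y\geq0$ by Eq.~(\ref{duhamel}). Let $(r_s,y_s)$ be the values at $t=0$. The system is smooth in $(\lambda,s)$, so
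\begin{equation}
(r_s,y_s)\to(r_2,\,16\pi r_2^2s^2)\qquad\text{as }\lambda\to0,
\end{equation}
uniformly for bounded $s$. Fix $s_1$ with $16\pi r_2^2s_1^2>\max Y$, and then take $\lambda$ small. For $s\in[0,s_1]$ we have $r_s\in(r_a,r_2]$. The difference $y_s-Y(r_s)$ is negative at $s=0$ and positive at $s=s_1$, so it vanishes for some $s$.

For this $s$ the pulse joins the data of Step 3 smoothly at the radius $r_s$. For $v\geq v_2$ the data are those of the horizon of $X_2$. Lemma \ref{L1} completes the proof.
\end{proof}

\subsection{The entropy gap}

We now evaluate $\Sigma$. While $\chi=\chi_1$, the model solution is $y_0=rf_0$, where
\begin{equation}
f_0(r)=1-\frac{2M_0}{r}+\frac{r^2}{l_1^2},\qquad 2M_0=r_1+\frac{r_1^3}{l_1^2}.
\end{equation}
The function $f_0/r^2$ increases on $[r_1,3M_0]$, from $0$ to $l_1^{-2}+(27M_0^2)^{-1}$. It then decreases to $l_1^{-2}$. For $\sigma>0$ define
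\begin{equation}
\rho(\sigma)=\inf\{r>r_1:\ f_0(r)>(4\pi\sigma r)^2\}\in(r_1,\infty].
\end{equation}
Write $[s]_+=\max(s,0)$. For $W_b>0$ put
\begin{gather}
\underline\sigma=\int_{\chi_1}^{\chi_e}\sqrt{2\Big[W-\frac1{8S_1}\Big]_+}\,d\chi,\qquad
\overline\sigma=\int_{\chi_1}^{\chi_e}\sqrt{2(W+P_1)}\,d\chi,\\
\Delta=\sqrt{12\pi}\,(\chi_e-\chi_1).
\end{gather}

\begin{theorem}\label{T2}
The ratio $\Sigma(S)/S$ is nondecreasing, and the following hold.
\begin{enumerate}
\item[(a)] If $8S_1W_b<1$, then $\Sigma(S_1)=S_1$.
\item[(b)] If $8S_1W_b>1$, then $R(r_1)\geq\rho(\underline\sigma)>r_1$. In particular $\Sigma(S_1)>S_1$.
\item[(c)] If $W_b>0$ and $\Delta<1$, then $R(r_1)\leq e^{\Delta/3}\rho\big(\overline\sigma/(1-\Delta)\big)$.
\end{enumerate}
\end{theorem}

For the proof put $x=\ln r$, $z=y_0/r^3$ and $\zeta=\sqrt z$. Equation (\ref{model}) takes the two forms
\begin{align}
z_x&=r^{-2}-8\pi W-(3+4\pi\chi_x^2)z, \label{zeq}\\
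\zeta_x&=\frac{r^{-2}-8\pi W-3\zeta^2}{2\zeta}-2\pi\zeta\chi_x^2 . \label{zetaeq}
\end{align}
From now on a prime on a function of $\chi$ means $d/d\chi$. Our upper bounds all come from the next lemma.

\begin{lemma}\label{L2}
Let $G\in C^1[\chi_1,\chi_e]$ satisfy $G>0$, $G'<0$ and $G'^2\geq4\pi(3G^2+8\pi W)$. If $r_0>r_1$ and $f_0(r_0)\geq r_0^2G(\chi_1)^2$, then
\begin{equation}
R(r_1)\leq r_0\exp\int_{\chi_1}^{\chi_e}\frac{4\pi G}{|G'|}\,d\chi .
\end{equation}
\end{lemma}

\begin{proof}
Keep $\chi=\chi_1$ up to $r_0$. Then let $\chi_x=-G'/(4\pi G)$ until $\chi=\chi_e$, which happens at the radius stated. Along this profile $g=G(\chi)^2$ obeys
\begin{equation}
g_x=-\frac{G'^2}{2\pi}=-\frac{G'^2}{4\pi}-4\pi\chi_x^2g\leq-8\pi W-(3+4\pi\chi_x^2)g .
\end{equation}
Since $z\geq g$ at $r_0$, comparison with Eq.~(\ref{zeq}) gives $z\geq g>0$ throughout. Now apply $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
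Regard a profile as a function of $x-\ln r_1$. Decreasing $r_1$ increases the source $r^{-2}$ in Eq.~(\ref{zeq}) and changes nothing else. An admissible profile therefore stays admissible, and $R(r_1)/r_1$ is nondecreasing.

(a) For $r$ close to $r_1$ we have $1-8\pi r^2W>0$ on all of $[\chi_1,\chi_2]$. By $(*)$, any monotone profile on a short enough interval is admissible.

(b) Let $(b_-,b_+)\subset(\chi_1,\chi_e)$ be the interval on which $\widetilde W\equiv W-1/(8S_1)$ is positive. It is nonempty, so $\underline\sigma>0$. Take any admissible profile. Let $r_{\rm out}$ be the first radius with $\chi=b_+$, and let $r_{\rm in}$ be the last earlier radius with $\chi=b_-$.

For $r\leq r_{\rm out}$ we have $W\geq-P_1$, and hence $y_0\leq rf_0$. On $[r_{\rm in},r_{\rm out}]$ we use $r^{-2}\leq\pi/S_1$ in Eq.~(\ref{zetaeq}), and then the inequality of arithmetic and geometric means:
\begin{equation}
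\zeta_x\leq-\frac{4\pi\widetilde W}{\zeta}-2\pi\zeta\chi_x^2\leq-4\pi\sqrt{2\widetilde W}\,|\chi_x| .
\end{equation}
Integrating, and using $\zeta(r_{\rm out})>0$, gives $\zeta(r_{\rm in})>4\pi\underline\sigma$. Thus $f_0(r_{\rm in})>(4\pi\underline\sigma r_{\rm in})^2$, and $r_*>r_{\rm in}\geq\rho(\underline\sigma)$.

(c) Take any $r_0>r_1$ for which $G_0=\sqrt{f_0(r_0)}/r_0$ exceeds $4\pi\overline\sigma/(1-\Delta)$. Put
\begin{equation}
G(\chi)=G_0-4\pi\int_{\chi_1}^{\chi}\sqrt{2(W+P_1)}\,d\chi-\sqrt{12\pi}\,G_0(\chi-\chi_1).
\end{equation}
Then $0<G\leq G_0$ on $[\chi_1,\chi_e]$, and
\begin{equation}
G'^2\geq32\pi^2(W+P_1)+12\pi G_0^2\geq4\pi(3G^2+8\pi W).
\end{equation}
Since $|G'|\geq\sqrt{12\pi}\,G_0$, the integral in Lemma \ref{L2} is at most $\Delta/3$. Taking the infimum over $r_0$ proves (c).
\end{proof}

The two bounds meet in the thin-wall limit. Let the potential vary with $P_1$ and $r_1$ fixed, so that $\Delta\to0$ and $\overline\sigma\to\sigma>0$. Then $W_b\to\infty$, and
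\begin{equation}
0\leq\overline\sigma-\underline\sigma\leq(\chi_e-\chi_1)\sqrt{2P_1+1/(4S_1)}\to0 .
\end{equation}
As a map into $(r_1,\infty]$, the function $\rho$ is continuous except at the one value of $\sigma$ where it jumps to infinity. Away from that value, $R\to\rho(\sigma)$. The limit is finite exactly when
\begin{equation}
16\pi^2\sigma^2<\frac1{l_1^2}+\frac1{27M_0^2}, \label{thinfreeze}
\end{equation}
and it is then the smallest root above $r_1$ of
\begin{equation}
R-r_1+\frac{R^3-r_1^3}{l_1^2}=16\pi^2\sigma^2R^3 . \label{thin}
\end{equation}
Equation (\ref{thin}) agrees with Israel's junction condition \cite{Israel} for a wall of tension $\sigma$ that is momentarily at rest at the final horizon. Theorems \ref{T1} and \ref{T2} show that in this limit no process does better, and that smooth solutions come arbitrarily close.

For small $\sigma$, Eq.~(\ref{thin}) gives
\begin{equation}
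T_0\,(\Sigma-S_1)=\frac{(4\pi r_1^2\sigma)^2}{2r_1}+O(\sigma^4),\qquad T_0=\frac{1+3r_1^2/l_1^2}{4\pi r_1}.
\end{equation}
The least heat that must be produced is thus the gravitational self-energy of the wall at the horizon.

\subsection{Large black holes and frozen pressure}

Let $W_b>0$, and consider on $[\chi_1,\chi_e]$ the superpotential equation
\begin{equation}
w'=-N(\chi,w),\qquad N(\chi,w)=\sqrt{4\pi\big[3[w]_+^2+8\pi W\big]_+},\qquad w(\chi_1)=\frac1{l_1}. \label{super}
\end{equation}
The function $N$ is continuous, is nondecreasing in $w$, and grows at most linearly. Solutions therefore exist on the whole interval. Moreover, if $w_1'=-N(\chi,w_1)$ and $|w_2'+N(\chi,w_2)|\leq\eta$, monotonicity gives
\begin{equation}
|w_1-w_2|(\chi)\leq|w_1-w_2|(\chi_1)+\eta\,(\chi-\chi_1). \label{stab}
\end{equation}
In particular, the solution of Eq.~(\ref{super}) is unique.

\begin{theorem}\label{T3}
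Let $W_b>0$.
\begin{enumerate}
\item[(a)] If $w(\chi_e)<0$, there is a finite $S_f$ such that $\Sigma(S)=\infty$ for $S>S_f$. No process takes such a black hole to the second vacuum, whatever energy is supplied.
\item[(b)] If $w(\chi_e)\geq0$, then $\Sigma(S)<\infty$ for every $S$.
\item[(c)] If $w(\chi_e)>0$, then $\Sigma(S)/S$ tends to a finite limit $\gamma>1$ as $S\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\epsilon\geq0$, let $w_\epsilon$ solve Eq.~(\ref{super}) with $8\pi W$ replaced by $8\pi W-\epsilon$, and with initial value $(l_1^{-2}+\epsilon/3)^{1/2}$. This replacement changes $N$ by at most $\sqrt{4\pi\epsilon}$. By Eq.~(\ref{stab}), $w_\epsilon\to w$ uniformly as $\epsilon\to0$. Put
\begin{equation}
B_\epsilon=3[w_\epsilon]_+^2+8\pi W-\epsilon,\qquad\text{so that}\qquad B_\epsilon(\chi_1)=0 .
\end{equation}
At any point of $(\chi_1,\chi_b)$ where $B_\epsilon\leq0$, we have $w_\epsilon'=0$ and hence $B_\epsilon'=8\pi W'>0$. It follows that
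\begin{equation}
B_\epsilon>0\quad\text{on }(\chi_1,\chi_b). \label{Bpos}
\end{equation}

(a) Choose $\chi_0\in(\chi_b,\chi_e)$ with $w(\chi_0)<0$. Fix $\epsilon>0$ so small that $w_\epsilon(\chi_0)<0$ and $8\pi W>\epsilon$ on $[\chi_b,\chi_0]$. Let $G=w_\epsilon$ on $[\chi_1,\chi_0]$, and extend $G$ as a constant to $\chi<\chi_1$. Then $G$ is $C^1$. By Eq.~(\ref{Bpos}), and because $W\geq-P_1$ for $\chi<\chi_1$,
\begin{equation}
G'^2\leq4\pi\big(3[G]_+^2+8\pi W-\epsilon\big)\quad\text{on }(-\infty,\chi_0].
\end{equation}

Suppose that $r_1^{-2}\leq\epsilon$ and that an admissible profile exists. Follow it until it first reaches $\chi_0$. Wherever $\zeta>G(\chi)$ we also have $\zeta>[G]_+$, because $\zeta>0$. At such points Eq.~(\ref{zetaeq}) and the inequality $-2\pi\zeta\chi_x^2-G'\chi_x\leq G'^2/(8\pi\zeta)$ give
\begin{equation}
(\zeta-G)_x\leq\frac{\epsilon-8\pi W-3\zeta^2}{2\zeta}+\frac{G'^2}{8\pi\zeta}\leq-\frac{3\big(\zeta^2-[G]_+^2\big)}{2\zeta}<0 .
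\end{equation}
Initially $\zeta=0<G$, so $\zeta\leq G(\chi)$ throughout. At $\chi_0$ this says $\zeta<0$, a contradiction. We may take $S_f=\pi/\epsilon$.

(b) Given $r_1$, let $r_0=3M_0$. Then $G_0=\sqrt{f_0(r_0)}/r_0>1/l_1$. Let $\tilde w$ solve $\tilde w'=-N(\chi,\tilde w)$ with $\tilde w(\chi_1)=G_0$.

We claim that $\tilde w>w$ on $[\chi_1,\chi_e]$. By Eq.~(\ref{Bpos}), $N$ is locally Lipschitz in its second argument near the graph of $w$ over $(\chi_1,\chi_b)$. It is also uniformly Lipschitz wherever $W\geq0$, which includes a left neighbourhood of every point of $[\chi_b,\chi_e]$. Backward uniqueness therefore excludes a first point where $\tilde w=w$, and the claim follows.

Hence $\tilde w(\chi_e)>0$. Since $\tilde w$ is nonincreasing, it is positive throughout. Now solve
\begin{equation}
G'=-N(\chi,G)-\eta,\qquad G(\chi_1)=G_0 . \label{Geta}
\end{equation}
For small $\eta>0$, Eq.~(\ref{stab}) gives $G>0$. Lemma \ref{L2} then shows that $R(r_1)<\infty$.

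(c) By Eq.~(\ref{stab}), the solution of Eq.~(\ref{Geta}) is positive for some $G_0<1/l_1$ and $\eta>0$ that do not depend on $r_1$. We have $f_0(r)/r^2\geq(1-r_1^3/r^3)/l_1^2$ for $r\geq r_1$. So Lemma \ref{L2} applies with $r_0=(1-G_0^2l_1^2)^{-1/3}r_1$, and $R(r_1)/r_1$ is bounded. By Theorem \ref{T2} this ratio is nondecreasing and eventually exceeds $1$.
\end{proof}

Since $N\geq4\pi\sqrt{2[W]_+}$, a simple sufficient condition for case (a) is
\begin{equation}
4\pi l_1\int_{\chi_1}^{\chi_e}\sqrt{2[W]_+}\,d\chi>1 .
\end{equation}
For a thin wall with $4\pi\sigma l_1<1$, Eq.~(\ref{thin}) gives the large-entropy ratio $(1-16\pi^2\sigma^2l_1^2)^{-2/3}$. For $4\pi\sigma l_1>1$, Eq.~(\ref{thinfreeze}) locates the onset of freezing at $27M_0^2=(16\pi^2\sigma^2-l_1^{-2})^{-1}$.

\section{Stability of the horizon}
\label{sec:H}

The test of Ref.~\cite{MLG} evaluates the fluxes on the horizon of the initial black hole and asks whether the new function $f$ still has a zero. Equation (\ref{duhamel}) answers this at any amplitude and with varying pressure. The argument is the usual one based on the Raychaudhuri equation (see, for example, Ref.~\cite{Dafermos}), and we include it for comparison.

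\begin{proposition}
Let $\mathcal H_0$ be the outgoing null hypersurface that continues the horizon of $X_1$, which may be extremal. As long as the solution is regular with $r_u<0$ along $\mathcal H_0$, the running parameters satisfy
\begin{equation}
f(r;M,Q,P)\leq0 .
\end{equation}
The inequality is strict after any interval on which $K\not\equiv0$. If the scalar fields on $\mathcal H_0$ later return to either vacuum, the final parameters are those of a non-extremal black hole.
\end{proposition}

\begin{proof}
Initially $y=0$. By Eq.~(\ref{duhamel}), $y\leq0$ at later times, and $y<0$ once $K$ has been nonzero. By the definition of $M$, $f(r;M,Q,P)=y/r$. In either vacuum $P>0$, so $f\to\infty$ at large radius, and $r^2f$ is a strictly convex function of $r$. If $f$ is negative somewhere, its largest zero therefore exists and is simple.
\end{proof}

Under assumption A, Ref.~\cite{MLG} finds for an extremal black hole a positive first-order shift of $\min f$, and discards it as infinitesimal. With the flux law (\ref{first}) the shift is negative, and nothing has to be discarded.

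The proposition assumes that $\mathcal H_0$ stays regular until the fields return to a vacuum. It is not a proof of weak cosmic censorship, and it does not conflict with the formation of extremal black holes in Ref.~\cite{KU}.

\section{Discussion and conclusion}
\label{sec:C}

We have studied scalar field scattering in a theory where the pressure of a charged AdS black hole obeys a field equation. The energy flux changes neither $U$ alone nor $M$ alone. The further increase of mass asked for in Ref.~\cite{HOP} is $VdP$, and the Einstein equations supply it. Table \ref{tab} compares our results with those obtained under the two assumptions.

\begin{table}[htb]
\centering
\begin{tabular}{|p{0.9in}|p{1.4in}|p{1.5in}|p{2.0in}|}
\hline
 & Assumption A \cite{MLG} & Assumption B \cite{MLG} & Dynamical pressure\\
\hline
Energy flux & $dE=dU$ & $dE=dM$ & $dE=dM-VdP$, derived\\
\hline
Second law & Violated near extremality & $dS\geq0$ if $dl\geq0$; otherwise indefinite & $S_2>\Sigma(S_1)$; necessary, and sufficient for non-extremal $X_2$\\
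\hline
Horizon test & Passed if a first-order term is dropped & Passed at first order if $dl\geq0$ & Passed at any amplitude\\
\hline
\end{tabular}
\caption{Scalar field scattering by RN-AdS black holes in extended phase space.}
\label{tab}
\end{table}

If the barrier has $W_b\leq0$, the area theorem is the only restriction on reaching a non-extremal state in the other vacuum. If $W_b>0$, there is a critical entropy $S_c=1/(8W_b)$, and up to three regimes occur.
\begin{enumerate}
\item For $S_1<S_c$, the pressure can be raised or lowered with arbitrarily little entropy production.
\item For $S_1>S_c$, a finite amount of entropy must be produced, however slowly the process is run. The reason is that the temperature (\ref{thermo}) is negative on top of the barrier, even at zero charge.
\item If $w(\chi_e)<0$, sufficiently large black holes cannot reach the second vacuum at all.
\end{enumerate}
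In particular, the isentropic changes of pressure used in holographic heat engines \cite{Johnson} can be approximated in this model when $S<S_c$, and cannot when $S>S_c$. The necessary condition persists if other matter obeying the dominant energy condition is added, because such matter only lowers $a$ and raises $K$ in Eq.~(\ref{sys}).

Our results have the following limits. They are classical and assume spherical symmetry. A wall that sweeps across the horizon from one side is not covered, and it may produce less entropy. The processes are constructed near $\mathcal H$. They can be made exactly RN-AdS off the horizon at either end, but we have not arranged both at once, and we have not posed a boundary value problem at AdS infinity. For an extremal final state we proved only that (\ref{second}) is necessary. Finally, for a thick wall above $S_c$ we have a variational formula and bounds for $\Sigma$ but no closed form, and we have not decided whether $\Sigma(S_c)=S_c$.

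\begin{thebibliography}{99}
\bibitem{BCH} J.~M.~Bardeen, B.~Carter and S.~W.~Hawking, Commun. Math. Phys. \textbf{31}, 161 (1973).
\bibitem{Teitelboim} C.~Teitelboim, Phys. Lett. B \textbf{158}, 293 (1985).
\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, Class. Quant. Grav. \textbf{26}, 195011 (2009).
\bibitem{KM} D.~Kubiz\v n\'ak and R.~B.~Mann, JHEP \textbf{07}, 033 (2012).
\bibitem{Gwak1} B.~Gwak, JHEP \textbf{11}, 129 (2017).
\bibitem{Gwak2} B.~Gwak, arXiv:1901.05589.
\bibitem{HOP} S.-Q.~Hu, Y.~C.~Ong and D.~N.~Page, Phys. Rev. D \textbf{100}, 104022 (2019).
\bibitem{MLG} B.~Mu, J.~Liang and X.~Guo, arXiv:2101.11414.
\bibitem{Hawking} S.~W.~Hawking, Phys. Rev. Lett. \textbf{26}, 1344 (1971).
\bibitem{SW} J.~Sorce and R.~M.~Wald, Phys. Rev. D \textbf{96}, 104014 (2017).
\bibitem{WJ} X.-Y.~Wang and J.~Jiang, JCAP \textbf{07}, 052 (2020).
\bibitem{KU} C.~Kehle and R.~Unger, arXiv:2211.15742.
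\bibitem{Marin} Marin, arXiv:2411.17938.
\bibitem{Schneider} B.~Schneider, arXiv:2608.23355.
\bibitem{MRS} A.~M.~McSharry, H.~S.~Reall and J.~E.~Santos, arXiv:2609.25218.
\bibitem{Tapia} M.~Tapia del Moral, arXiv:2611.34542.
\bibitem{GKT} R.~Gregory, D.~Kastor and J.~Traschen, arXiv:1707.06586.
\bibitem{Bulk} \emph{Bulk entropy is crucial to validate the second law of the extended black hole thermodynamics}, arXiv:2111.03359.
\bibitem{HT} K.~Hajian and B.~Tekin, arXiv:2606.30707.
\bibitem{CR} D.~Christodoulou and R.~Ruffini, Phys. Rev. D \textbf{4}, 3552 (1971).
\bibitem{HSN} S.~A.~Hayward, T.~Shiromizu and K.~Nakao, Phys. Rev. D \textbf{49}, 5080 (1994).
\bibitem{FG} E.~Farhi and A.~H.~Guth, Phys. Lett. B \textbf{183}, 149 (1987).
\bibitem{Boucher} W.~Boucher, Nucl. Phys. B \textbf{242}, 282 (1984).
\bibitem{Townsend} P.~K.~Townsend, Phys. Lett. B \textbf{148}, 55 (1984).
\bibitem{EN} N.~Engelhardt and R.~Nally, arXiv:2611.21722.
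\bibitem{Folkestad} \AA.~Folkestad, arXiv:2209.00013.
\bibitem{Hayward} S.~A.~Hayward, Class. Quant. Grav. \textbf{15}, 3147 (1998).
\bibitem{Luk} J.~Luk, Int. Math. Res. Not. \textbf{2012}, 4625 (2012).
\bibitem{Israel} W.~Israel, Nuovo Cim. B \textbf{44}, 1 (1966).
\bibitem{Dafermos} M.~Dafermos, Class. Quant. Grav. \textbf{22}, 2221 (2005).
\bibitem{Johnson} C.~V.~Johnson, Class. Quant. Grav. \textbf{31}, 205002 (2014).
\end{thebibliography}

\end{document}
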